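\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,compress]{natbib}
\usepackage[colorlinks]{hyperref}

\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\med}{\mathsf M}
\newcommand{\Null}{\varnothing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Polynomial-Time Optimal Equilibria with a Mediator:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In extensive-form games, optimal \emph{communication equilibria} can be computed in polynomial time, and so can optimal \emph{certification equilibria} under the nested range condition. \citet{ZS} proved this by building a mediator-augmented game, relating it to the original game through a revelation principle and a converse, and dualizing a program over its sequence form. In this paper, we give a proof with no auxiliary game, no preliminary reduction to direct equilibria, and no linear programming duality. We treat an arbitrary strategy profile as a black box that receives information sets and returns actions. One backward induction computes how much a player can earn by feeding false information to the box. Applying this formula twice shows that an explicit linear program of quadratic size describes exactly the equilibrium outcomes. The proof does not need the game to be timeable or to have a fixed turn order.
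\end{abstract}

\section{Introduction}

A \emph{mediator} is a trusted party that exchanges private messages with the players while a game is being played. When the players may say anything, the resulting solution concept is the \emph{communication equilibrium}~\cite{Forges,Myerson}. When what they can say depends on what they know, it is the \emph{certification equilibrium}~\cite{FK}. \citet{ZS} showed that, in an extensive-form game, any expected utility can be maximized over these equilibria in polynomial time, provided that the message sets satisfy the \emph{nested range condition}~\cite{GL}. For extensive-form correlated equilibria, the same problem is NP-hard~\cite{SF}.

The difficulty is that there are exponentially many possible conversations with the mediator. The proof in~\cite{ZS} constructs a new game with the mediator as an extra player, in which each move has three stages, messages are restricted, and at most one player can deviate. A revelation principle carries equilibria into this game, and a converse carries them back. The sequence form of the new game then gives a program with bilinear constraints, and duality makes it linear.

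Our starting point is that an equilibrium need not be transformed before it is given coordinates. Whatever messages it uses, a strategy profile is a device that takes in information sets and puts out actions. We take its input--output probabilities as the variables. This shortens the proof in three ways.
\begin{enumerate}
\item One lemma, valid for every profile, gives the value of the best way to lie to the device. It shows both that every equilibrium is a feasible point and that every feasible point comes from an equilibrium. The revelation principle becomes a corollary.
\item No game with a single deviator has to be defined or shown to be equivalent to the original. The program is small because the formula in the lemma reads few coordinates.
\item The formula consists of sums and maxima of linear functions, so it becomes a linear program once each maximum is given a variable.
\end{enumerate}
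We use two outside results. Every finite game has a mixed Nash equilibrium~\cite{Nash}, and an optimal solution of a feasible rational linear program with bounded objective can be found in time polynomial in its bit length~\cite{Khachiyan}.

\medskip\noindent{\bf Related work.}
The theorem is due to \citet{ZS}, and theirs is the only earlier proof of it that we know. We keep two of their observations: an inconsistent report can be treated as silence, and a conversation with one deviator is described by a node and a sequence. Our linear program is essentially theirs written out explicitly, so our contribution is the proof and not a faster algorithm. \citet{Learning} solve the program by learning, taking the augmented game and the revelation principle as given. \citet{Hidden} use a similar reduction for hidden-role games.

The deviation in which a player runs her own equilibrium strategy on false information is the classical idea behind the revelation principle~\cite{Forges,Myerson,GL}. Our equations~\eqref{eq:flow} are the flow equations of the sequence form~\cite{KMS,Stengel}. \citet{UTC} also describe a deviator by a pair of sequences, one real and one reported. Writing a best-response computation as linear inequalities is familiar from \citet{SF}, and related inequalities appear for a single agent in~\cite{ZC,Gan}.

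\section{Preliminaries}

\noindent{\bf Extensive-form games.}
A game $\Gamma$ with players $1,\dots,n$ is a finite tree of depth $T$, with nodes $\cH$ and leaves $\cZ$. Every other node belongs to chance or to a player. The nodes of player $i$ are partitioned into \emph{infosets} $I\in\cI_i$, and the nodes of $I$ share an action set $A_I$. At a leaf $z$, player $i$ receives $u_i[z]$. We write $p(z)$ for the product of the chance probabilities on the path to $z$. All numbers in the input are rational.

For a node $h$, let $w(h)=I_1a_1\cdots I_ka_k$ list the infoset--action pairs of all players on the path to $h$, leaving out chance moves. The pairs of player $i$ form her \emph{sequence} $\sigma_i(h)$. The length of a list is its number of pairs, and $\Null$ is the empty list. Players have \emph{perfect recall}: all nodes $h$ of an infoset $I\in\cI_i$ have the same $\sigma_i(h)$, written $\sigma(I)$. Let $\Sigma_i=\{\sigma_i(h):h\in\cH\}$ and $|\Sigma|=\sum_i|\Sigma_i|$.

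\medskip\noindent{\bf Communication and certification.}
Let $S$ be a finite set of \emph{messages} that contains all infosets, all actions, and a symbol $\bot$ for silence. Each infoset $I$ has a set $S_I\subseteq S$ of legal messages, with $I,\bot\in S_I$. A player who reaches $I$ sends the mediator a message from $S_I$, receives a private reply from $S$, and then plays an action from $A_I$.

A pure strategy of the mediator determines each reply from the messages received so far and their senders.\footnote{In~\cite{ZS}, games are timeable and have a fixed turn order, and the mediator is not told who sent a message. In such games the $k$th message always comes from the same player, so the two models coincide.} A pure strategy of a player determines her messages and actions from the infosets and replies she has seen so far. We take strategies to be defined on all such lists of up to $T$ rounds, with arbitrary legal choices on lists that cannot occur. A \emph{profile} consists of independent random pure strategies, one for the mediator and one for each player. This covers randomizing during play, since all coins can be tossed in advance.

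\section{Extensive-form $\cS$-certification equilibria}

\begin{definition}
Let $\cS$ be the family of message sets $S_I$. A profile is an \emph{$\cS$-certification equilibrium} if no player can increase her expected utility by changing her own strategy.
\end{definition}

From now on we simply say \emph{equilibrium}. The family $\cS$ satisfies the \emph{nested range condition} (NRC) if $S_J\subseteq S_I$ for all infosets $I,J$ with $J\in S_I$.

\begin{theorem}[\citet{ZS}]\label{th:main}
Given a game $\Gamma$, a family $\cS$ satisfying NRC, and any utility vector $u_\med$ on $\cZ$, one can compute in polynomial time an $\cS$-certification equilibrium that maximizes the expectation of $u_\med$.
\end{theorem}

Communication equilibria are the case in which every $S_I$ equals $S$. We first prove the theorem, and then note some further consequences of the proof.

\subsection{Proof of Theorem~\ref{th:main}: Querying a strategy profile}

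\noindent{\bf Queries.}
Fix any profile and draw its pure strategies once. To \emph{query} an infoset $J\in\cI_i$ is to tell the strategy of player $i$ that it has reached $J$, let it exchange messages with the mediator, and read off the action $b\in A_J$ that it selects. We call $b$ the \emph{answer}. We also allow a \emph{blank} query $\bot_i$, which sends $\bot$ to the mediator on behalf of player $i$ and discards the reply. Its answer is always $\bot$, and we set $A_{\bot_i}=\{\bot\}$. The strategies keep their memory between queries.

A \emph{word} is a list $w=J_1b_1\cdots J_kb_k$ of $k\le T$ query--answer pairs. The \emph{plan} of the profile is the vector $x$ in which $x[w]$ is the probability that the queries $J_1,\dots,J_k$, made in this order, get the answers $b_1,\dots,b_k$. No answer depends on later queries, so
\begin{equation}\label{eq:flow}
x\ge0,\qquad x[\Null]=1,\qquad x[w]=\sum_{b\in A_J}x[wJb].
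\end{equation}
Playing the profile amounts to querying the current infoset at every turn and playing the answer. The game therefore ends at $z$ with probability $p(z)\,x[w(z)]$, and the expected utilities are
\[
U_i(x)=\sum_{z\in\cZ}p(z)\,u_i[z]\,x[w(z)],\qquad i\in\{1,\dots,n,\med\}.
\]

\noindent{\bf Bluffs.}
A \emph{story} of player $i$ is a sequence in $\Sigma_i$ followed by zero or more blank pairs $\bot_i\bot$. In a \emph{bluff}, player $i$ keeps a story $\tau$, initially empty. On reaching an infoset $I$, she makes a query $J$ from
\[
Q(I,\tau)=\{\bot_i\}\cup\{J\in S_I\cap\cI_i:\sigma(J)=\tau\},
\]
chosen as a function of $(I,\tau)$. If the answer is $b$, her story becomes $\tau Jb$, and she plays an action $a\in A_I$ chosen as a function of $(I,\tau Jb)$. Everyone else follows the profile.

For a node $h$ and a story $\tau$ of the same length as $\sigma_i(h)$, let $w_i(h,\tau)$ be the word $w(h)$ with the pairs of player $i$ replaced, in order, by those of $\tau$. When a bluff reaches $h$ with story $\tau$, this word lists all queries and answers so far. For $\sigma\in\Sigma_i$ and a story $\tau$ of the same length, define the following functions of $x$, starting from the longest sequences:
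\begin{align}
g_i(\sigma,\tau)&=\sum_{z:\,\sigma_i(z)=\sigma}p(z)\,u_i[z]\,x[w_i(z,\tau)],\notag\\
V_i(\sigma,\tau)&=g_i(\sigma,\tau)+\sum_{I\in\cI_i:\,\sigma(I)=\sigma}\ \max_{J\in Q(I,\tau)}\ \sum_{b\in A_J}\ \max_{a\in A_I}\ V_i(\sigma Ia,\tau Jb).\label{eq:rec}
\end{align}

\begin{lemma}\label{le:bluff}
In any profile with plan $x$, the best bluff of player $i$ has expected utility $V_i(\Null,\Null)$.
\end{lemma}

\begin{proof}
Fix a bluff. It selects a tree $R$ of pairs, with root $(\Null,\Null)$. A pair $(\sigma,\tau)\in R$ has a child $(\sigma Ia,\tau Jb)$ for each $I\in\cI_i$ with $\sigma(I)=\sigma$ and each $b\in A_J$, where $J$ and $a$ are the choices of the bluff at $(I,\tau)$ and $(I,\tau Jb)$. No pair occurs twice, since a pair determines its parent.

Following the path to a leaf $z$ node by node, we see that the game ends at $z$ with story $\tau$ exactly when $(\sigma_i(z),\tau)\in R$, chance plays to $z$, and the queries in $w_i(z,\tau)$ get the answers listed there. The first condition is deterministic. The other two are independent, with probabilities $p(z)$ and $x[w_i(z,\tau)]$. So the bluff earns the sum of $g_i$ over $R$. This sum is what \eqref{eq:rec} returns at $(\Null,\Null)$ if each maximum is replaced by the choice of the bluff. By backward induction it is at most $V_i(\Null,\Null)$, with equality for a bluff that always chooses a maximizer.
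\end{proof}

\noindent{\bf The program.}
Let $W$ be the set of all words $w_i(h,\tau)$. It includes each $w(h)=w_i(h,\sigma_i(h))$. Player $i$ has at most $|\Sigma_i|$ stories of each length, so $|W|\le|\cH||\Sigma|$.

If $wJb=w_i(h,\tau)$, then $W$ also contains $w$ and every $wJb'$ with $b'\in A_J$. Indeed, let $h'$ be the last player node strictly above $h$. If $h'$ belongs to $i$, then $\tau=\tau'Jb$, and these words are $w_i(h',\tau')$ and $w_i(h,\tau'Jb')$. Otherwise, they are $w_i(h',\tau)$ and $w_i(h'b',\tau)$, where $h'b'$ is the child of $h'$ under $b'$. Hence it makes sense to impose \eqref{eq:flow} on $W$, with one equation for each $w$ and $J$ such that the words $wJb$ lie in $W$. Our program is
\begin{equation}\label{eq:program}
\max_{x\in\mathbb R^W}\ U_\med(x)\quad\text{s.t.}\quad\text{\eqref{eq:flow} holds on $W$},\qquad V_i(\Null,\Null)\le U_i(x)\ \text{ for every player $i$}.
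\end{equation}

\begin{proposition}\label{pr:nec}
Under NRC, the plan of every equilibrium, restricted to $W$, is feasible in \eqref{eq:program}.
\end{proposition}

\begin{proof}
Every plan satisfies \eqref{eq:flow}. Every bluff is a legal deviation: player $i$ can run her own strategy on her queries, and the message she then sends at $I$ is either $\bot$ or lies in $S_J$ for some $J\in S_I$, so it lies in $S_I$. Lemma~\ref{le:bluff} now gives $V_i(\Null,\Null)\le U_i(x)$.
\end{proof}

\begin{proposition}\label{pr:suf}
From any feasible point $x$ of \eqref{eq:program}, one can construct in polynomial time an equilibrium whose plan agrees with $x$ on $W$.
\end{proposition}

\begin{proof}
Each player sends her current infoset and plays the reply, or a fixed action if the reply is not a legal action. The mediator stores a word $w$, initially empty. Let $\tau_i$ be the part of $w$ that belongs to player $i$. The mediator \emph{reads} a message $s$ from player $i$ as $J=s$ if $s\in\cI_i$ and $\sigma(s)=\tau_i$, and as $J=\bot_i$ otherwise. It replies $b\in A_J$ with probability $x[wJb]/x[w]$, or uniformly if these ratios are undefined, and appends $Jb$ to $w$.

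Along a word of $W$, and during any bluff, the pairs of each player form a story. So the mediator reads every query as itself, and its reply is the answer. By induction on length, the plan agrees with $x$ on $W$: the ratios telescope, and if $x[w]=0$, then $x[wJb]=0$ by \eqref{eq:flow}.

It remains to rule out profitable deviations, and it suffices to consider pure ones. Let player $i$ use any pure strategy. At an infoset $I$, the pair $(I,\tau_i)$ determines all infosets and replies that she has seen, and hence her message $s\in S_I$. The mediator reads $s$ as some $J\in Q(I,\tau_i)$, and reacts exactly as it would to the query $J$. After the reply $b$, her action is likewise determined by $(I,\tau_iJb)$. Her strategy thus earns the same as a bluff. By Lemma~\ref{le:bluff}, this is at most $V_i(\Null,\Null)\le U_i(x)$.
\end{proof}

By the two propositions, an optimal solution of \eqref{eq:program} gives an optimal equilibrium. The program is feasible, because a Nash equilibrium of $\Gamma$ is an equilibrium when everyone, including the mediator, stays silent. Its objective is bounded, because \eqref{eq:flow} forces $0\le x\le1$.

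To make the program linear, replace $V_i$ by variables $v_i$, and the two maxima in \eqref{eq:rec} by variables $y_i$ and $y_i'$, subject to
\begin{align*}
v_i[\sigma,\tau]&=g_i(\sigma,\tau)+\textstyle\sum_{I\in\cI_i:\,\sigma(I)=\sigma}y_i[I,\tau],\\
y_i[I,\tau]&\ge\textstyle\sum_{b\in A_J}y'_i[I,\tau Jb]&&\text{for all }J\in Q(I,\tau),\\
y'_i[I,\tau Jb]&\ge v_i[\sigma(I)Ia,\tau Jb]&&\text{for all }a\in A_I.
\end{align*}
The true values satisfy these constraints, and every solution has $v_i\ge V_i$ by backward induction. So $v_i[\Null,\Null]\le U_i(x)$ can be met exactly when $V_i(\Null,\Null)\le U_i(x)$.

Apart from $x$, each variable or term for player $i$ is indexed by a sequence, infoset or leaf, together with a story of a prescribed length. The linear program therefore has $O(|\cH||\Sigma|)$ variables, constraints and nonzero coefficients. The coefficients are $\pm1$ or signed sums of the numbers $p(z)u_i[z]$, so it can be written down and solved in polynomial time. This proves Theorem~\ref{th:main}.\qed

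\subsection{Extensions and special cases}

\noindent{\bf The revelation principle.}
In the equilibrium of Proposition~\ref{pr:suf}, players report their infosets and obey the replies. Applying the two propositions in turn shows that, under NRC, every equilibrium has the same distribution over leaves as one of this form. NRC is used only in Proposition~\ref{pr:nec}, so feasible points give equilibria even when it fails.

\medskip\noindent{\bf Games without a common clock.}
We never used that the nodes of an infoset have the same depth, or that players move in a fixed order. The theorem thus holds for all games of perfect recall, including those that are not timeable~\cite{JSC}, as long as the mediator knows who sends each message.

\medskip\noindent{\bf Full-certification equilibria.}
The proof is unchanged if we keep only the pairs $(\sigma,\tau)$ that the recursion \eqref{eq:rec} reaches from $(\Null,\Null)$, and only the words $w_i(h,\tau)$ for which $(\sigma_i(h),\tau)$ is such a pair. Suppose that $S_I=\{I,\bot\}$ for all $I$, and that every infoset has at most $B$ actions. In a reached pair, $\tau$ is blank after the first position where it differs from $\sigma$, and there are at most $B$ ways to differ at that position. So a sequence of length $k$ is paired with at most $1+Bk$ stories. Summing over nodes and players gives a program of size $O(|\cH|(n+BT))$, which recovers the almost-linear bound of~\cite{ZS} for this case.

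\section{Conclusions and future research}

We have derived the theorem of \citet{ZS} from one backward induction that applies to every strategy profile. For communication equilibria, the program is quadratic because it pairs each real history of a player with each story she could have told. Whether a subquadratic program exists was asked in~\cite{ZS}, and our proof does not settle that question.

\begin{thebibliography}{99}\small

\bibitem[Carminati et~al.(2023)]{Hidden}
L.~Carminati, B.~H. Zhang, G.~Farina, N.~Gatti, and T.~Sandholm.
Hidden-role games: Equilibrium concepts and computation. arXiv:2308.16017, 2023.

\bibitem[Forges(1986)]{Forges}
F.~Forges. An approach to communication equilibria. \emph{Econometrica}, 54(6):1375--1385, 1986.

\bibitem[Forges and Koessler(2005)]{FK}
F.~Forges and F.~Koessler. Communication equilibria with partially verifiable types. \emph{Journal of Mathematical Economics}, 41(7):793--811, 2005.

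\bibitem[Gan et~al.(2023)]{Gan}
J.~Gan, R.~Majumdar, D.~Mandal, and G.~Radanovic.
Stochastic principal-agent problems: Efficient computation and learning. arXiv:2306.03832, 2023.

\bibitem[Green and Laffont(1986)]{GL}
J.~R. Green and J.-J. Laffont. Partially verifiable information and mechanism design. \emph{Review of Economic Studies}, 53(3):447--456, 1986.

\bibitem[Jakobsen et~al.(2015)]{JSC}
S.~K. Jakobsen, T.~B. S{\o}rensen, and V.~Conitzer. Timeability of extensive-form games. arXiv:1502.03430, 2015.

\bibitem[Khachiyan(1979)]{Khachiyan}
L.~G. Khachiyan. A polynomial algorithm in linear programming. \emph{Soviet Mathematics Doklady}, 20:191--194, 1979.

\bibitem[Koller et~al.(1994)]{KMS}
D.~Koller, N.~Megiddo, and B.~von Stengel. Fast algorithms for finding randomized strategies in game trees. In \emph{STOC}, 1994.

\bibitem[Myerson(1986)]{Myerson}
R.~B. Myerson. Multistage games with communication. \emph{Econometrica}, 54(2):323--358, 1986.

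\bibitem[Nash(1950)]{Nash}
J.~F. Nash. Equilibrium points in $n$-person games. \emph{Proceedings of the National Academy of Sciences}, 36(1):48--49, 1950.

\bibitem[von Stengel(1996)]{Stengel}
B.~von Stengel. Efficient computation of behavior strategies. \emph{Games and Economic Behavior}, 14(2):220--246, 1996.

\bibitem[von Stengel and Forges(2008)]{SF}
B.~von Stengel and F.~Forges. Extensive-form correlated equilibrium: Definition and computational complexity. \emph{Mathematics of Operations Research}, 33(4):1002--1022, 2008.

\bibitem[Zhang and Sandholm(2022)]{ZS}
B.~H. Zhang and T.~Sandholm. Polynomial-time optimal equilibria with a mediator in extensive-form games. In \emph{NeurIPS}, 2022. arXiv:2206.15395.

\bibitem[Zhang et~al.(2023a)]{Learning}
B.~H. Zhang, G.~Farina, I.~Anagnostides, F.~Cacciamani, S.~McAleer, A.~Haupt, A.~Celli, N.~Gatti, V.~Conitzer, and T.~Sandholm.
Computing optimal equilibria and mechanisms via learning in zero-sum extensive-form games. In \emph{NeurIPS}, 2023. arXiv:2306.05216.

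\bibitem[Zhang et~al.(2023b)]{UTC}
B.~H. Zhang, G.~Farina, and T.~Sandholm. Mediator interpretation and faster learning algorithms for linear correlated equilibria in general extensive-form games. arXiv:2310.15935, 2023.

\bibitem[Zhang and Conitzer(2021)]{ZC}
H.~Zhang and V.~Conitzer. Automated dynamic mechanism design. arXiv:2105.06008, 2021.

\end{thebibliography}
\end{document}
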